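\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\ess}{\sigma_{\rm ess}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}

\begin{document}

\title[The essential spectrum on forms]{The essential spectrum on forms without bounds on the curvature tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charalambous and Lu proved that the $k$-form essential spectrum of a complete manifold whose curvature tends to zero is empty or a half-line. We obtain the same conclusion when the metric merely tends to the Euclidean one in an $L^p$ sense on local covers, with arbitrary collapsing. This applies to manifolds with asymptotically nonnegative Ricci curvature whose local covers have asymptotically maximal volume.

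We also show that the volume condition cannot be removed. The conjecture of Charalambous and Lu, that asymptotically nonnegative Ricci curvature alone is enough, is false in every dimension $n\geq4$ and every degree $2\leq k\leq n-2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g)$ be a connected, complete, noncompact Riemannian manifold with $n\ge2$, and let $\Delta=d\delta+\delta d$ be its Hodge Laplacian. We write $\ess(k,\Delta,M)$ for the essential spectrum of $\Delta$ on square integrable $k$-forms. It is a closed subset of $[0,\infty)$. Following Charalambous and Lu, we call it \emph{computable} if it is empty or of the form $[\alpha_k,\infty)$.

Charalambous and Lu proved computability for flat manifolds in \cite{CL0}. The main theorem of \cite{CL1} gives it when the curvature tensor tends to zero at infinity and the cone at infinity has at most one singular point. In \cite[Theorem 1.1]{CL2} they removed the condition on the cone, and to our knowledge this is the strongest result so far. The last two proofs rest on the Cheeger-Fukaya-Gromov fibrations, and hence on two-sided bounds for the sectional curvature. It is conjectured in \cite[Conjecture 1.6]{CL2} that the essential spectrum is computable as soon as the Ricci curvature is \emph{asymptotically nonnegative}, that is, $\liminf_{x\to\infty}\Ric(x)\geq0$.

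In this article we prove computability with no bound on the curvature tensor, and we decide the conjecture in all dimensions and degrees. Geodesic balls are denoted by $B_x(R)$, balls in $(\R^n,g_E)$ by $B(z,s)$, and $B(s)=B(0,s)$. A \emph{local cover of radius $\rho$ at $x$} is a local isometry $(N,\tilde x)\to(M,x)$ from an $n$-manifold in which the balls $B_{\tilde x}(s)$, $s<\rho$, are relatively compact. Examples are $M$ itself, the universal cover of $B_x(\rho)$, and $\exp_x$ within the conjugate radius. Our first result is the following.

\begin{thm}\label{thmRic}
Let $M$ have asymptotically nonnegative Ricci curvature. Suppose that for some $\rho>0$ the points $x$ outside a compact set have local covers of radius $\rho$ with
\begin{equation}\label{vol}
\lim_{x\to\infty}\frac{\Vol\,B_{\tilde x}(\rho)}{\Vol\,B(\rho)}=1.
\end{equation}
Then for each $0\le k\le n$, $\ess(k,\Delta,M)$ is either empty or equal to $[\alpha_k,\infty)$ for some $\alpha_k\geq0$.
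\end{thm}

For the universal cover of $B_x(\rho)$, the numerator in \eqref{vol} is the local rewinding volume of \cite{HKRX}. If the curvature tends to zero, then the exponential maps satisfy \eqref{vol}. Theorem~\ref{thmRic} therefore contains the three results above, none of which is used in its proof. It also allows unbounded curvature, as one sees by sharply rounding off a convex polyhedral surface with infinitely many vertices tending to infinity. We will deduce it from a stronger statement in which curvature does not appear.

\begin{Def}\label{defW}
We say that $M$ is weakly asymptotically flat if there are constants $r>0$ and $0<c\le1$ and, for each $x$ outside a compact set, a smooth map $\phi_x:B(r)\to M$ with $\phi_x(0)=x$, such that
\[
\phi_x^*g\geq c^2g_E\qquad\text{and}\qquad
\lim_{x\to\infty}\int_{B(r)}|\phi_x^*g-g_E|^p=0\quad\text{for all }1\le p<\infty .
\]
\end{Def}

The $\phi_x$ are local diffeomorphisms, but they need not be injective, so $M$ may collapse. No derivative of the metric is controlled, and $\phi_x^*g$ need not be uniformly bounded. In Section~\ref{S2} we attach to such a manifold a family of subgroups of the Euclidean isometry group $E(n)$, its \emph{groups at infinity}. For a subgroup $G\subset E(n)$, let $\sigma_k(G)$ be the set of $\lambda\ge0$ for which $\Delta\w=\lambda\w$ is solved on $\R^n$ by a nonzero $G$-invariant $k$-form of at most polynomial growth.

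\begin{thm}\label{mainthm}
Let $M$ be weakly asymptotically flat and let $0\le k\le n$. Then
\[
\ess(k,\Delta,M)=\bigcup_G\sigma_k(G),
\]
where $G$ runs over the groups at infinity of $M$. This set is either empty or equal to $[\alpha_k,\infty)$ for some $\alpha_k\geq0$.
\end{thm}

The proof takes up Sections~\ref{S2}--\ref{S5}, and Theorem~\ref{thmRic} follows in Section~\ref{S6}. We never form the quotient $\R^n/G$, so the singularities of the collapsed limit play no role.

When the Ricci curvature is asymptotically nonnegative, the essential spectrum is $[0,\infty)$ for $k=0,1,n-1,n$ by \cite[Theorem 1.3]{CL1}. In Section~\ref{S7} we show that the conjecture fails in every other degree.

\begin{thm}\label{thmGap}
In each of the following cases there is a complete orientable manifold $M^n$ with the stated properties, such that $\ess(k,\Delta,M)$ contains a half-line and has $0$ as an isolated point.
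\begin{enumerate}[(i)]
\item $n\geq4$ and $2\le k\le n-2$ are arbitrary, and the Ricci curvature is asymptotically nonnegative.
\item $n=4$, $k=2$, and the Ricci tensor tends to zero at infinity.
\item $n=7$, $k=3$, the sectional curvature is bounded and asymptotically nonnegative, and the injectivity radius is bounded away from zero.
\end{enumerate}
\end{thm}

By (ii), the curvature tensor cannot be replaced by the Ricci tensor in the theorem of \cite{CL2}. By (iii), applied with small $\rho$, Theorem~\ref{thmRic} becomes false if the ratio in \eqref{vol} is only required to exceed $1-\eps$, however small $\eps>0$ is. Gaps in the form spectrum were previously known for cyclic coverings, with no sign condition on the curvature \cite{ACP}.

Several of our tools have precedents. Describing an essential spectrum through limit operators, and using Shnol's cut-off argument on polynomially bounded solutions, is standard for Schr\"odinger operators (see \cite{LS}). Limits of local covers together with their pseudogroups go back to Gromov and Fukaya \cite{Fu}, and Lott \cite{Lo} studied the form Laplacian under collapse with bounded curvature. Lee, Naber and Neumayer \cite{LNN} used the Ricci flow to obtain $L^p$ estimates for almost Euclidean metrics. In Section~\ref{S6} we derive such estimates from a theorem of Cheeger, Jiang and Naber \cite{CJN}. The building blocks of our examples come from Sha and Yang \cite{SY}, Anderson \cite{An} and Cheeger \cite{Ch}.

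\section{The Groups at Infinity}\label{S2}

Until the end of Section~\ref{S5}, $M$ is weakly asymptotically flat. A \emph{chart} centered at $x$ is a map $\phi_x\circ A$ with $A\in O(n)$. We only use charts whose centers are \emph{far out}, meaning outside a sufficiently large compact set. By $o(1)$ we denote a quantity that tends to zero uniformly as the centers tend to infinity.

Definition~\ref{defW} is preserved if $g$ is multiplied by a constant and the $\phi_x$ are composed with the corresponding dilation. We fix once and for all the scale given by the next lemma. The groups at infinity of the original metric are obtained from those defined below by conjugating with this dilation.

\begin{lem}\label{lemT}
After rescaling, $r\geq200$ and the following hold for all charts $\phi,\psi$.
\begin{enumerate}[(i)]
\item If $z,z'\in B(10)$ and $\phi(z)=\psi(z')$, then there is a unique smooth map $\tau:B(40)\to B(r)$ with $\psi\circ\tau=\phi$ and $\tau(z)=z'$. It is injective, and there is $\gamma\in E(n)$ such that $\tau-\gamma=o(1)$ uniformly and in $W^{1,p}(B(40))$ for each $p<\infty$.
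\item If $\phi$ is centered at $x$, then $B_x(cs)\subset\phi(B(s))\subset B_x(C_0\sqrt s)$ for $0<s\le40$, where $C_0\geq1$ is a fixed constant.
\end{enumerate}
\end{lem}

\begin{proof}
We start at the original scale, with $z,z'\in B(r/2)$. Call $\tau$ a lift if $\psi\circ\tau=\phi$. Two lifts on a connected set that agree at one point are equal. Every lift satisfies
\[
c^2\tau^*g_E\le\tau^*\psi^*g=\phi^*g,
\]
so $D\tau$ is uniformly bounded in $L^{2n}$. By Morrey's inequality, a lift defined on a ball satisfies $|\tau(w)-\tau(w')|\le C|w-w'|^{1/2}$, with $C$ independent of the ball.

Choose $s_0\le r/4$ with $C\sqrt{s_0}<r/4$. A lift on $B(z,s)$ with $s<s_0$ and $\tau(z)=z'$ extends continuously to the closed ball, with values in $B(3r/4)$. Since $\psi$ is a local diffeomorphism, it then extends to a larger ball. Hence $\tau$ exists on $B(z,s_0)$, and so does the lift $\tau'$ in the opposite direction on $B(z',s_0)$. Choose $s_1\le s_0$ with $C\sqrt{s_1}<s_0$. By uniqueness $\tau'\circ\tau$ is the identity on $B(z,s_1)$, so $\tau$ is injective there.

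Let $h=\psi^*g$. A change of variables gives
\[
c^n\int_{B(z,s_1)}|h\circ\tau-g_E|^p\le\int_{B(r)}|h-g_E|^p\,dv_h=o(1).
\]
As $D\tau^T(h\circ\tau)D\tau=\phi^*g$, H\"older's inequality yields $D\tau^TD\tau-I=o(1)$ in every $L^p(B(z,s_1))$. The rigidity estimate \cite[Theorem 3.1]{FJM} states that for a $W^{1,2}$ map $v$ on a ball,
\[
\min_{A\in SO(n)}\|Dv-A\|_{L^2}\le C(n)\,\|\mathrm{dist}(Dv,SO(n))\|_{L^2}.
\]
Since $\det D\tau$ has constant sign, we obtain $A\in O(n)$ with $D\tau-A=o(1)$ in $L^2$, and by interpolation in every $L^p$. Set $\gamma(w)=z'+A(w-z)$. Morrey's inequality shows that $\tau-\gamma=o(1)$ uniformly. Rescaling so that $s_1=50$ proves (i).

A curve from $x$ of length less than $cs$ lifts through $\phi$ to a curve from $0$ of Euclidean length less than $s$. This is the first inclusion in (ii). The second is Morrey's inequality for the function $d(x,\phi(\cdot))$.
\end{proof}

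The maps $\tau$ in (i) are the \emph{transition maps} from $\phi$ to $\psi$. They form a finite set $T(\phi,\psi)$. Any lift that is defined on a ball in $B(10)$ and takes a value in $B(10)$ extends to a transition map. Moreover, $\tau$ is open and uniformly close to $\gamma$. Hence $\tau(B(s+1))\supset\gamma(B(s))$ for $s\le30$, and $\tau^{-1}-\gamma^{-1}=o(1)$ there. These facts allow us to compose and invert transition maps.

Fix a nonprincipal ultrafilter on $\mathbb N$. Until the end of Section~\ref{S5}, limits in the index $i$ are taken along it, and ``for large $i$'' means for all $i$ in some member of it. Let $\mathcal C$ be the set of sequences $\phi=(\phi_i)$ of charts whose centers tend to infinity, and let
\[
U=\{\gamma\in E(n):|\gamma0|<10\}.
\]
For $\phi,\psi\in\mathcal C$ and $\gamma\in U$, write $\phi\sim\psi\gamma$ if there are $\tau_i\in T(\phi_i,\psi_i)$ converging uniformly to $\gamma$. By Lemma~\ref{lemT}, every sequence of transition maps converges to an isometry, uniformly and in each $W^{1,p}$. It is therefore enough to identify the limit on a small ball about $0$. Inverting and composing, we get
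\begin{align*}
\phi\sim\psi\gamma\ &\Longrightarrow\ \psi\sim\phi\gamma^{-1},\\
\phi\sim\psi\gamma,\quad\psi\sim\psi'\gamma',\quad\gamma'\gamma\in U\ &\Longrightarrow\ \phi\sim\psi'(\gamma'\gamma).
\end{align*}
Also, for any $\psi\in\mathcal C$ and $\gamma\in U$ there is $\phi$ with $\phi\sim\psi\gamma$. Indeed, let $y_i=\psi_i(\gamma0)$. The transition maps from $\phi_{y_i}$ to $\psi_i$ that send $0$ to $\gamma0$ converge to $\gamma A^{-1}$ for some $A\in O(n)$, and we take $\phi_i=\phi_{y_i}\circ A$.

In particular, $\phi\sim\psi\,\mathrm{id}$ is an equivalence relation. Let $\mathcal F$ be the set of its classes. For $\gamma\in U$, setting $[\psi]\gamma=[\phi]$ when $\phi\sim\psi\gamma$ defines a permutation of $\mathcal F$. We have $(f\gamma')\gamma=f(\gamma'\gamma)$ whenever $\gamma,\gamma',\gamma'\gamma\in U$.

This partial action extends to a right action of $E(n)=\R^n\rtimes O(n)$, as follows. Let the translation $t_v$ act as the $j$-th power of $t_{v/j}$ for large $j$. The result is independent of $j$, and it is additive in $v$ because small translations commute. The group $O(n)$ lies in $U$, and the relation $At_vA^{-1}=t_{Av}$ passes from small $v$ to all $v$. This action plays the part of the developing map of a flat manifold.

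\begin{Def}
A group at infinity of $M$ is the stabilizer $G_f\subset E(n)$ of an element $f\in\mathcal F$.
\end{Def}

We say that a group acts \emph{cocompactly} on an affine space if the translates of some bounded set cover it.

\begin{lem}\label{lemD}
There is a constant $C_1$ such that the following hold for all $\phi,\psi\in\mathcal C$, with centers $x_i$ and $y_i$.
\begin{enumerate}[(i)]
\item If $d(x_i,y_i)\le R$, then $[\psi]=[\phi]\gamma$ for some $\gamma$ with $|\gamma0|\le C_1(R+1)$.
\item If $[\psi]=[\phi]\gamma$, then $d(x_i,y_i)\le C_1(|\gamma0|+1)$ for large $i$.
\end{enumerate}
Moreover, no group at infinity acts cocompactly on $\R^n$.
\end{lem}

\begin{proof}
For (i), divide a minimizing geodesic into at most $R/c+1$ pieces shorter than $c$. By Lemma~\ref{lemT}, the charts at consecutive division points are related by elements $\gamma'$ with $|\gamma'0|\le1$. For (ii), write $\gamma$ as a product of at most $|\gamma0|+1$ elements of $U$. Each of them moves the centers by at most $C_0\sqrt{10}$.

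Suppose that $G_f\cdot B(D)=\R^n$, where $f=[\phi]$. Then every $f\gamma$ equals $f\gamma'$ for some $\gamma'$ with $|\gamma'0|<D$. Since $M$ is connected and unbounded, there are points $y_i$ with $d(x_i,y_i)=C_1(D+1)+1$. Applying (i) and then (ii) to these points gives a contradiction.
\end{proof}

We measure the collapsing at $x$ by
\[
m(x)=\#\big(\phi_x^{-1}(x)\cap B(1)\big).
\]
Let $N=\dim E(n)$. Fix a maximal set $P\subset M$ of points at mutual distance at least $c$, so that the balls $B_y(c)$, $y\in P$, cover $M$. The next lemma takes the place of volume comparison.

\begin{lem}\label{lemC}
There is a constant $C$ such that the following hold for every chart $\phi$, with center $x$.
\begin{enumerate}[(i)]
\item $\#T(\phi,\psi)\le Cm(x)$ for every chart $\psi$. Each point of $M$ has at most $Cm(x)$ preimages under $\phi$ in $B(10)$. Each point of $\phi(B(1))$ has at least $m(x)$ preimages in $B(3)$.
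\item Let $R\geq1$, and let $x$ be far out depending on $R$. Then
\[
(CR^N)^{-1}\le m(y)/m(x)\le CR^N\quad\text{for all }y\in B_x(R).
\]
\item For $R$ and $x$ as in (ii), $\#(P\cap B_x(R))\le CR^n$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0<t\le1$, let $T_t(\phi)$ be the set of $\tau\in T(\phi,\phi)$ with $|\tau-\mathrm{id}|<t$ on $B(1)$. Evaluation at $0$ shows that $\#T_1(\phi)\le m(x)\le\#T(\phi,\phi)$.

The elements of $T(\phi,\psi)$ are $o(1)$-close to isometries in the compact set $\{|\gamma0|\le21\}$. For $x$ far out depending on $t$, we can thus divide $T(\phi,\psi)$ into at most $Ct^{-N}$ classes, such that two maps in one class differ by less than $t/2$ on $B(1)$. If $\tau'$ is fixed in a class, then $\tau\mapsto(\tau')^{-1}\circ\tau$ injects that class into $T_t(\phi)$. Therefore
\begin{equation}\label{pigeon}
\#T(\phi,\psi)\le Ct^{-N}\,\#T_t(\phi).
\end{equation}
The case $t=1$ is the first claim of (i). The second follows because any two preimages in $B(10)$ are related by an element of $T(\phi,\phi)$. For the third, note that the $m(x)$ maps $\tau\in T(\phi,\phi)$ with $\tau(0)\in B(1)$ send a given $z\in B(1)$ to distinct points of $B(3)$.

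For (ii), join $y$ to $x$ by charts $\phi_0,\dots,\phi_J$, with $J\le CR$ and consecutive centers less than $c$ apart. Choose $\xi_j\in T(\phi_j,\phi_{j-1})$ with $v_j=\xi_j(0)\in B(1)$. Rotating the charts one after the other, we arrange that $\xi_j-t_{v_j}=o(1)$.

Let $t=1/(5J+15)$ and $\tau_0\in T_t(\phi_0)$. An isometry $\gamma$ approximating $\tau_0$ satisfies
\[
|\gamma w-w|\le2t(1+|w|)\le 2/5\qquad\text{for }|w|\le J+2.
\]
By induction, $\xi_j^{-1}\circ\tau_{j-1}\circ\xi_j$ is defined on $B(1)$ and extends to a map $\tau_j\in T_1(\phi_j)$, which is $o(1)$-close to $t_{-v}\gamma t_v$ for $v=v_1+\dots+v_j$. By uniqueness of lifts, $\tau_0\mapsto\tau_J$ is injective. Now \eqref{pigeon} gives $m(y)\le Ct^{-N}m(x)$, and the roles of $x$ and $y$ can be exchanged.

For (iii), let $x_i\to\infty$, and let $y_i^1,\dots,y_i^J$ be distinct points of $P\cap B_{x_i}(R)$. It suffices to show that $J\le CR^n$. By Lemma~\ref{lemD}, $[\phi_{y_i^a}]=[\phi_{x_i}]\gamma_a$ with $|\gamma_a0|\le C_1(R+1)$. If $|\gamma_a0-\gamma_b0|<(c/C_0)^2$, then Lemma~\ref{lemT}(ii) gives $d(y_i^a,y_i^b)<c$ for large $i$, so $a=b$. The points $\gamma_a0$ are thus uniformly separated in a Euclidean ball of radius $C_1(R+1)$, and the bound follows.
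\end{proof}

\section{Invariant Eigenforms on Euclidean Space}\label{S3}

In this section we show that an invariant eigenform produces invariant eigenforms for all larger eigenvalues. The first lemma is classical for discrete groups. We include a proof because our groups need not be discrete.

\begin{lem}\label{lemV}
Every subgroup $G\subset E(n)$ acts cocompactly on some invariant affine subspace $V$.
\end{lem}

\begin{proof}
Take an invariant affine subspace $V$ of least dimension and a point $o\in V$. Suppose that the action on $V$ is not cocompact. Then there are $z_j\in V$ with $R_j=d(z_j,Go)\to\infty$. After moving them by $G$, we may assume that $|z_j-o|\le R_j+1$. If $e$ is a limit of the directions of $z_j-o$, then $Go\subset\{\langle z-o,e\rangle\le1\}$. Hence the closed convex hull $Q$ of $Go$ is not all of $V$.

Let $L$ be the space of directions of lines contained in $Q$. The group $G$ acts isometrically on $V/L$, which has positive dimension, and it preserves the closed convex set $Q'=Q/L$. This set contains no line. So there is a linear function $\ell$ that is positive on the nonzero vectors of the recession cone of $Q'$. By averaging over the compact closure of the linear parts of $G$, we make $\ell$ invariant under them.

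The sublevel sets of $\ell$ in $Q'$ are compact. Each element of $G$ changes $\ell$ by a constant, which is zero because $\min_{Q'}\ell$ is preserved. The set of minimum points is therefore compact and invariant, and its circumcenter is fixed by $G$. The preimage of this point in $V$ is a smaller invariant subspace, a contradiction.
\end{proof}

\begin{prop}\label{propE}
Suppose that $G\subset E(n)$ does not act cocompactly on $\R^n$. If $\lambda\in\sigma_k(G)$, then $[\lambda,\infty)\subset\sigma_k(G)$.
\end{prop}

\begin{proof}
Place the origin in the subspace $V$ of Lemma~\ref{lemV}, and let $W=V^\perp$. Then $W\ne0$, and $\gamma\in G$ acts by $(v,w)\mapsto(\gamma v,A_\gamma w)$ with $A_\gamma\in O(W)$.

For $j\geq0$, let $\mathcal E_j$ be the space of smooth $G$-invariant complex $k$-forms whose Cartesian components are finite sums of products $a(v)H(w)$ of the following kind. The polynomial $H$ is harmonic and homogeneous of degree $j$, and $a$ is a tempered function whose Fourier transform is supported in $\{|\xi|\le\sqrt\lambda\}$.

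We claim that some $\mathcal E_j$ is nonzero. Let $\w$ be as in the definition of $\sigma_k(G)$. It is real analytic, so for some $l$ the part $\w_l$ of degree $l$ in its Taylor expansion in $w$ along $V$ is nonzero. The Fourier transform of $\w$ is supported in the sphere of radius $\sqrt\lambda$. Hence the Fourier transform of each $\partial_w^\beta\w(v,0)$ is supported in the projection of that sphere to $V$. Write $\w_l=\sum_s|w|^{2s}\eta_{l-2s}$, where the components of $\eta_j$ are harmonic of degree $j$ in $w$. Both expansions are unique, so they commute with $G$. Thus $\eta_j\in\mathcal E_j$, which proves the claim.

By cocompactness, the norm $\sup_{v\in V,\,|w|\le1}|\eta|$ on $\mathcal E_j$ is a supremum over a fixed compact set. By Bernstein's inequality it controls all derivatives of $\eta$ on $\{|w|\le1\}$. The unit ball of $\mathcal E_j$ is therefore precompact, and $\mathcal E_j$ is finite dimensional. The componentwise Laplacian $\Delta_V$ in the variable $v$ preserves $\mathcal E_j$. It thus has an eigenvector $\eta$ in a nonzero $\mathcal E_j$, and the support condition forces the eigenvalue $\nu$ to lie in $[0,\lambda]$.

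Let $\lambda'\geq\lambda$ and $D=\dim W+2j$. Let $\Phi(t)$ be the average of $\cos(\sqrt{\lambda'-\nu}\;t\,e_1)$ over the unit vectors $e\in\R^D$. This function is smooth, even and bounded, and it satisfies
\[
\Phi(0)=1,\qquad -\Phi''-\frac{D-1}{t}\Phi'=(\lambda'-\nu)\Phi .
\]
Since $\eta$ is harmonic and homogeneous of degree $j$ in $w$, it follows that $\Delta(\Phi(|w|)\eta)=\lambda'\,\Phi(|w|)\eta$. This form is nonzero, $G$-invariant and of polynomial growth. Its real or imaginary part shows that $\lambda'\in\sigma_k(G)$.
\end{proof}

\section{Localization of Approximate Eigenforms}\label{S4}

We now pass from the essential spectrum to invariant eigenforms. No uniform elliptic estimates are available in our charts. We use instead an argument of div-curl type (compare \cite{RRT}). Fix $1<s<2$ with $2/s<1+1/n$, and let $s'$ be the conjugate exponent. Norms with no metric indicated are Euclidean on subsets of $\R^n$, and $\|\cdot\|$ is the $L^2$ norm on $M$.

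\begin{lem}\label{lemL}
Let $g_i\geq c^2g_E$ be smooth metrics on $B(10)$ that converge to $g_E$ in every $L^p$, $p<\infty$. Let $\w_i$ be smooth $k$-forms such that $\w_i$, $d\w_i$, $\delta_i\w_i$ and $\delta_id\w_i$ are bounded in $L^2(g_i)$, and $\|(\Delta_i-\lambda)\w_i\|_{L^2(g_i)}\to0$. Then $\w_i$ converges weakly in $L^s$ to a form $\w$ with
\[
\Delta\w=\lambda\w,\qquad\|\w\|_{L^s}\le C(n,s)\lim\|\w_i\|_{L^2(g_i)}.
\]
If $\w=0$, then $\|\w_i\|_{L^2(B(3),g_i)}\to0$.
\end{lem}

\begin{proof}
An $l$-form satisfies $|\eta|_{g_E}\le|g_i|^{l/2}|\eta|_{g_i}$. H\"older's inequality therefore gives $\lim\|\eta_i\|_{L^s}\le C(n,s)\lim\|\eta_i\|_{L^2(g_i)}$. So every sequence $\eta_i$ that is bounded in $L^2(g_i)$ has a weak limit $\eta$ in $L^s$.

The coefficients of the Hodge operator $*_i$ converge in $L^{s'}$ to those of the Euclidean one, so $*_i\eta_i\rightharpoonup*\eta$. If $\delta_i\eta_i$ is also bounded in $L^2(g_i)$, we apply the same remark to $d*_i\eta_i$ and get $\delta_i\eta_i\rightharpoonup\delta\eta$. Taking $\eta_i=\w_i$ and $\eta_i=d\w_i$ proves that $\Delta\w=\lambda\w$.

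Suppose that $\w=0$. Let $\zeta\in C_c^\infty(B(4))$ equal $1$ on $B(3)$, and set $\eta_i=\zeta\w_i$. Then $\eta_i$ and $d\eta_i$ tend weakly to zero in $L^s$. Let $K$ be the Euclidean operator $\delta\Delta^{-1}$, which is convolution with a kernel of size $O(|z|^{1-n})$. We have $\eta_i=dK\eta_i+Kd\eta_i$. Since $1/s-1/s'<1/n$, the operator $K$ is compact from $L^s(B(4))$ to $L^{s'}(B(4))$. Hence $K\eta_i$ and $Kd\eta_i$ tend to zero in $L^{s'}(B(4))$. The forms $*_i\eta_i$ and $d*_i\eta_i$ are bounded in $L^2(g_i)$, and so in $L^s$. By Stokes' theorem,
\[
\int\eta_i\wedge*_i\eta_i=\pm\int K\eta_i\wedge d*_i\eta_i+\int Kd\eta_i\wedge*_i\eta_i\longrightarrow0.\qedhere
\]
\end{proof}

\begin{prop}\label{propA}
If $\lambda\in\ess(k,\Delta,M)$, then $\lambda\in\sigma_k(G)$ for some group at infinity $G$.
\end{prop}

\begin{proof}
By the Weyl criterion and the decomposition principle, there are smooth compactly supported $k$-forms $\w_i$, whose supports leave every compact set, with $\|\w_i\|=1$ and $\|(\Delta-\lambda)\w_i\|\le1/i$. Set
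\[
F_i=|\w_i|^2+|d\w_i|^2+|\delta\w_i|^2+|\delta d\w_i|^2+i^2|(\Delta-\lambda)\w_i|^2.
\]
Integration by parts shows that $\int_MF_i\le C$, where the constants may now depend on $\lambda$.

Choose integers $R_i\to\infty$ so slowly that Lemma~\ref{lemC}(iii) holds at all points of $\operatorname{supp}\w_i$ for all integers $R\le R_i$. Then
\[
\sum_{x\in P}\int_{B_x(R_i)}\frac{F_i}{(1+d(x,\cdot))^{n+1}}\le C\int_MF_i\le C'\sum_{x\in P}\int_{B_x(c)}|\w_i|^2 .
\]
So for some $x_i\in P$ the term on the right is nonzero, and the inequality holds for the terms with $x=x_i$ alone. Clearly $x_i\to\infty$. We multiply $\w_i$, and $F_i$ accordingly, by a constant so that $m(x_i)\int_{B_{x_i}(c)}|\w_i|^2=1$. For each $R\geq1$ and large $i$ we then have
\[
m(x_i)\int_{B_{x_i}(R)}F_i\le CR^{n+1}.
\]
Let $f=[\phi_{x_i}]$. By Lemmas~\ref{lemD} and~\ref{lemC}, whenever $[\psi]=f\gamma$ we have for large $i$
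\begin{equation}\label{growth}
\int_{B(10)}(F_i\circ\psi_i)\,dv_{\psi_i^*g}\le C(1+|\gamma0|)^{N+n+1}.
\end{equation}
Lemma~\ref{lemC}(i) also gives
\begin{equation}\label{nonzero}
\int_{B(3)}(|\w_i|^2\circ\phi_{x_i})\,dv_{\phi_{x_i}^*g}\geq1.
\end{equation}
By Lemma~\ref{lemL}, $\psi_i^*\w_i$ converges weakly to a solution $\w_\psi$ of $\Delta\w_\psi=\lambda\w_\psi$ on $B(10)$.

Let $[\psi]$ lie in the orbit of $f$, and let $\psi'\sim\psi\gamma$ through transition maps $\tau_i\to\gamma$. For a smooth $(n-k)$-form $\theta$ with compact support in $B(10)\cap\gamma B(10)$, and for large $i$,
\[
\int\psi_i^*\w_i\wedge\theta=\det(D\gamma)\int(\psi_i')^*\w_i\wedge\tau_i^*\theta .
\]
Since $\tau_i^*\theta\to\gamma^*\theta$ in $L^{s'}$, we get $\w_{\psi'}=\gamma^*\w_\psi$ on $B(10)\cap\gamma^{-1}B(10)$. In particular $\w_\psi$ depends only on the class $[\psi]$. It also follows that the conditions
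\[
\gamma^*\w=\w_{f\gamma}\quad\text{on }B(1),\qquad\gamma\in E(n),
\]
are compatible. They define a solution of $\Delta\w=\lambda\w$ on all of $\R^n$.

This solution is $G_f$-invariant, because $f\gamma'\gamma=f\gamma$ for $\gamma'\in G_f$. It has polynomial growth by \eqref{growth} and the Euclidean interior estimates. It is nonzero by \eqref{nonzero} and the last statement of Lemma~\ref{lemL}.
\end{proof}

\section{The Spectrum of Weakly Asymptotically Flat Manifolds}\label{S5}

For the converse we transplant invariant eigenforms to $M$. We can only control the resulting forms and their exterior derivatives, so we need a weak Weyl criterion. Criteria of this type appear in \cite{KL,CL1}, and the reduction to the operator $\delta d$ is taken from \cite{CL1}. For $\lambda>0$ set
\[
q(\eta,\theta)=(d\eta,d\theta)-\lambda(\eta,\theta),\qquad\|\theta\|_1^2=\|\theta\|^2+\|d\theta\|^2 .
\]

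\begin{lem}\label{lemW}
Let $\eta_j$ be nonzero smooth compactly supported $l$-forms whose supports leave every compact set. Suppose that $|q(\eta_j,\theta)|\le\eps_j\|\eta_j\|_1\|\theta\|_1$ for all smooth compactly supported $\theta$, with $\eps_j\to0$. Then $\lambda$ belongs to both $\ess(l,\Delta,M)$ and $\ess(l+1,\Delta,M)$.
\end{lem}

\begin{proof}
Let $H=d^*d$, where $d$ is the closure of the exterior derivative on $l$-forms. The unit vectors $u_j=(H+1)^{1/2}\eta_j/\|\eta_j\|_1$ tend weakly to zero. The hypothesis says that $\|(H-\lambda)(H+1)^{-1}u_j\|\le\eps_j$. Hence $\lambda\in\ess(H)$.

By the Kodaira decomposition, the restriction of $H$ to $(\ker H)^\perp$ is a direct summand of $\Delta$ on $l$-forms. By the polar decomposition of $d$, it is also unitarily equivalent to a direct summand of $\Delta$ on $(l+1)$-forms. Since $\lambda>0$, the lemma follows.
\end{proof}

\begin{prop}\label{propB}
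If $G$ is a group at infinity and $\lambda\in\sigma_k(G)$ is positive, then $\lambda\in\ess(k,\Delta,M)$.
\end{prop}

\begin{proof}
Write $G=G_f$ with $f=[\phi]$. Let $x_i$ be the center of $\phi_i$, and let $m_i=m(x_i)$. Let $\w$ be an invariant eigenform for $\lambda$ of polynomial growth. Put $\alpha=\w$ if $\delta\w=0$, and $\alpha=\delta\w$ otherwise. Then $\alpha$ is a nonzero $G$-invariant form of degree $l\in\{k-1,k\}$ with $\delta d\alpha=\lambda\alpha$. Both $\alpha$ and $d\alpha$ have polynomial growth. We will verify the hypothesis of Lemma~\ref{lemW}.

Fix $R\geq C_0$. Constants $C_R$ may depend on $R$, whereas constants $C$ do not. Here $o(1)$ refers to the limit in $i$ with $R$ fixed.

\smallskip
\emph{Step 1: Averaging.} Let $\psi_i^0=\phi_i$, and let $\psi_i^1,\dots,\psi_i^J$ be charts centered at the points of $P\cap B_{x_i}(R+1)$. For large $i$ the number $J\le CR^n$ is independent of $i$. By Lemma~\ref{lemD}, $[\psi^a]=f\gamma_a$ with $\gamma_0=\mathrm{id}$ and $|\gamma_a0|\le CR$.

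Let $Z$ be the disjoint union of $J+1$ copies of $B(4)$, and let $\pi_i:Z\to M$ equal $\psi_i^a$ on the $a$-th copy. Let $\hat\alpha$ be the form on $Z$ that equals $\alpha^a=\gamma_a^*\alpha$ on that copy. Let $\chi\in C_c^\infty(B(4))$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B(3)$, and regard it as a function on $Z$. We denote by $\pi_{i*}$ the sum over preimages. It takes smooth compactly supported forms on $Z$ to smooth forms on $M$, and it commutes with $d$. On $B_{x_i}(R)$ define
\[
w_i=\pi_{i*}\chi,\qquad\alpha_i=w_i^{-1}\pi_{i*}(\chi\hat\alpha).
\]
The sets $\psi_i^a(B(1))$ cover $B_{x_i}(R)$, and $|d\chi|_{\pi_i^*g}\le c^{-1}|d\chi|_{g_E}$. So Lemma~\ref{lemC} gives, at all points $y\in B_{x_i}(R)$,
\begin{equation}\label{weights}
w_i\geq C_R^{-1}m_i,\qquad\#\pi_i^{-1}(y)\le C_Rm_i,\qquad|dw_i|\le C_Rm_i .
\end{equation}
Let $Z_i=\pi_i^{-1}(B_{x_i}(R))$, with the metric $\pi_i^*g$. We claim that
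\begin{equation}\label{approx}
\|\pi_i^*\alpha_i-\hat\alpha\|_{1,Z_i}=o(1).
\end{equation}

On the part of $Z_i$ in the $a$-th copy we have
\begin{equation}\label{sum}
\pi_i^*\alpha_i-\hat\alpha=\sum_b\sum_\tau\frac{\chi\circ\tau}{w_i\circ\psi_i^a}\,(\tau^*\alpha^b-\alpha^a),
\end{equation}
where $\tau$ runs over the elements of $T(\psi_i^a,\psi_i^b)$ with $\tau(B(4))\cap B(4)\ne\emptyset$. There are at most $C_Rm_i$ terms. By \eqref{weights}, each scalar coefficient and its differential are bounded by $C_R/m_i$.

Any sequence $\tau_i$ of these maps converges to some $\gamma\in U$ with $f\gamma_a=f\gamma_b\gamma$. Thus $\gamma_b\gamma\gamma_a^{-1}\in G$, and $\gamma^*\alpha^b=\alpha^a$. The convergence holds uniformly and in every $W^{1,p}$, so
\[
\|\tau_i^*\alpha^b-\alpha^a\|_{L^4(B(4))}+\|\tau_i^*d\alpha^b-d\alpha^a\|_{L^4(B(4))}\to0 .
\]
Choosing $\tau_i$ to maximize the left side, we see that this holds uniformly over the terms of \eqref{sum}. By Definition~\ref{defW}, the Euclidean $L^4$ norm of a form controls its $L^2(\pi_i^*g)$ norm. This proves \eqref{approx}.

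\smallskip
\emph{Step 2: The equation.} Let $\beta_i=\sqrt{m_i}\,\alpha_i$. For a smooth $l$-form $\theta$ with compact support in $B_{x_i}(R)$, set $\hat\theta=\chi\,\pi_i^*(\sqrt{m_i}\,\theta/w_i)$. Then $\pi_{i*}\hat\theta=\sqrt{m_i}\,\theta$, and \eqref{weights} gives $\|\hat\theta\|_{1,Z_i}\le C_R\|\theta\|_1$. By \eqref{approx},
\[
q(\beta_i,\theta)=q_{Z_i}(\pi_i^*\alpha_i,\hat\theta)=q_{Z_i}(\hat\alpha,\hat\theta)+o(1)\|\theta\|_1 .
\]
Let $*_i$ and $*$ be the Hodge operators of $\pi_i^*g$ and $g_E$. Since $\delta d\hat\alpha=\lambda\hat\alpha$ for the Euclidean metric,
\[
q_{Z_i}(\hat\alpha,\hat\theta)=\int_Zd\hat\theta\wedge(*_i-*)d\hat\alpha-\lambda\int_Z\hat\theta\wedge(*_i-*)\hat\alpha .
\]
As $*_i-*\to0$ in $L^4$, we conclude that, uniformly in $\theta$,
\begin{equation}\label{weak}
|q(\beta_i,\theta)|\le o(1)\|\theta\|_1 .
\end{equation}

\smallskip
\emph{Step 3: The cut-off.} For $t\le R$ let $I_i(t)=\int_{B_{x_i}(t)}(|\beta_i|^2+|d\beta_i|^2)$. There are $c_1>0$ and $N_1$, independent of $R$, such that for large $i$
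\begin{equation}\label{I}
c_1\le I_i(C_0)\le I_i(R)\le CR^{N_1}.
\end{equation}
For the upper bound, cover $B_{x_i}(R)$ by the sets $\psi_i^a(B(1))$, and use Lemma~\ref{lemC}, \eqref{approx} and the polynomial growth of $\alpha$ and $d\alpha$. For the lower bound, recall that $\phi_i(B(1))\subset B_{x_i}(C_0)$. Lemma~\ref{lemC}(i) and \eqref{approx} then give $\lim I_i(C_0)\geq C^{-1}\int_{B(1)}|\alpha|^2$. This is positive because $\alpha$ is real analytic.

Given $L\geq C_0$, choose $R=j_0L$ with the integer $j_0$ so large that $2^{j_0-1}c_1>CR^{N_1}$. By \eqref{I}, for large $i$ there is $t\in\{L,2L,\dots,R-L\}$ with $I_i(t+L)\le2I_i(t)$. Let $0\le\zeta\le1$ be a smooth function with compact support in $B_{x_i}(t+L)$, equal to $1$ on $B_{x_i}(t)$, and with $|d\zeta|\le2/L$. Then $\eta=\zeta\beta_i$ satisfies $\|\eta\|_1^2\geq I_i(t)\geq c_1$. For every smooth compactly supported $\theta$ on $M$,
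\[
q(\eta,\theta)=q(\beta_i,\zeta\theta)+(d\zeta\wedge\beta_i,d\theta)-(d\beta_i,d\zeta\wedge\theta).
\]
By \eqref{weak}, for large $i$ we get
\[
|q(\eta,\theta)|\le\Big(o(1)+\frac CL\sqrt{I_i(t+L)}\Big)\|\theta\|_1\le\frac{C}{L}\|\eta\|_1\|\theta\|_1 .
\]
We can take $i$ so large that the support of $\eta$ avoids any given compact set. Letting $L\to\infty$, the proposition follows from Lemma~\ref{lemW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $G$ be a group at infinity and let $\lambda\in\sigma_k(G)$. By Lemma~\ref{lemD} and Propositions~\ref{propE} and~\ref{propB}, the essential spectrum contains $(\lambda,\infty)$. Being closed, it contains $[\lambda,\infty)$. By Proposition~\ref{propA}, every point of the essential spectrum is such a $\lambda$. Both assertions follow.
\end{proof}

\section{Harmonic Charts under a Lower Ricci Bound}\label{S6}

In this section we prove Theorem~\ref{thmRic}. We use the following result, which combines the almost rigidity theory of Cheeger and Colding \cite{CC} with the canonical Reifenberg theorem \cite[Theorem 7.10]{CJN}. The map constructed in the proof of the latter is an almost splitting map, and this is the content of \eqref{split}; see also \cite{HH}. These results are local and do not require completeness.

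\begin{thm}[\cite{CC,CJN}]\label{thmCJN}
For each $\eps>0$ there is $\eta=\eta(n,\eps)>0$ with the following property. Let $B_o(20)$ be a relatively compact ball in an $n$-manifold, with $\Ric\geq-\eta$ and $\Vol\,B_o(20)\geq(1-\eta)\Vol\,B(20)$. Then there is a harmonic map $u:B_o(2)\to\R^n$ with $u(o)=0$ and $|\nabla u|\le C(n)$, whose Gram matrix $E=(\langle\nabla u_a,\nabla u_b\rangle)$ satisfies
\begin{equation}\label{split}
\int_{B_o(2)}\big(|E-I|+|\mathrm{Hess}\,u|^2\big)\le\eps .
\end{equation}
On $B_o(1)$ the map $u$ is a diffeomorphism onto its image, and
\begin{equation}\label{holder}
(1-\eps)\,d(y,y')^{1+\eps}\le|u(y)-u(y')|\le(1+\eps)\,d(y,y').
\end{equation}
\end{thm}

This gives no uniform pointwise bound for $E^{-1}$. It does give an integral bound, which is all that we need.

\begin{lem}\label{lemInv}
Let $p\geq1$ and $\eps\le1/(8p)$. Then $u(B_o(1/2))\supset B(1/8)$ and
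\[
\int_{B_o(1/2)}|E^{-1}|^p\le C(n,p).
\]
\end{lem}

\begin{proof}
Let $y\in B_o(1/2)$ and $t\le1/2$. Since $u$ is open, \eqref{holder} implies that $u(B_y(t))\supset B(u(y),t^{1+\eps}/2)$. This proves the first claim. It also shows that for a unit vector $e$, the harmonic function $\langle u,e\rangle$ oscillates by at least $t^{1+\eps}$ on $B_y(t)$. Let $t\le1/4$, and let $E_t$ be the average of $E$ over $B_y(2t)$. The mean value and Poincar\'e inequalities give
\[
t^{2+2\eps}\le Ct^2\langle E_te,e\rangle .
\]

Let $\mathcal M(y)$ be the supremum of the averages of $|\mathrm{Hess}\,u|^2$ over the balls $B_y(t')$ with $t'\le1/2$. We have $|\nabla E|\le C|\mathrm{Hess}\,u|$. Summing the Poincar\'e inequality over the radii $2^{1-j}t$, $j\geq0$, we get $|E(y)-E_t|\le Ct\,\mathcal M(y)^{1/2}$.

Now take $t=t_0/(1+\mathcal M(y))$, with $t_0=t_0(n)$ small. Since $2\eps\le1/4$,
\[
\langle E(y)e,e\rangle\geq C^{-1}t^{2\eps}-Ct^{1/2}\geq(2C)^{-1}t^{2\eps}.
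\]
Hence $|E^{-1}|^p\le C(n,p)(1+\mathcal M)^{1/4}$. The maximal inequality and \eqref{split} give $\Vol\{\mathcal M>T\}\le C/T$ in $B_o(1/2)$. The integral of $(1+\mathcal M)^{1/4}$ is therefore bounded in terms of $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmRic}]
Rescale so that $\rho=21$, and let $\pi_x$ be the local cover at $x$. By \eqref{vol} and the Bishop-Gromov inequality, Theorem~\ref{thmCJN} applies to $B_{\tilde x}(20)$ with $\eps=\eps(x)\to0$ as $x\to\infty$. Set $\phi_x=\pi_x\circ u^{-1}$ on $B(1/8)$.

The matrix of $\phi_x^*g$ is $E^{-1}\circ u^{-1}$. It is uniformly bounded below because $E$ is bounded. Since $E^{-1}-I=E^{-1}(I-E)$ and the Jacobian of $u$ is bounded,
\[
\int_{B(1/8)}|\phi_x^*g-g_E|^p\le C\Big(\int_{B_{\tilde x}(1/2)}|E^{-1}|^{2p}\Big)^{1/2}\Big(\int_{B_{\tilde x}(1/2)}|E-I|^{2p}\Big)^{1/2}.
\]
The first factor stays bounded by Lemma~\ref{lemInv}. The second tends to zero by \eqref{split} and the boundedness of $E$. Thus $M$ is weakly asymptotically flat, and Theorem~\ref{mainthm} applies.
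\end{proof}

\section{Manifolds with a Gap in the Essential Spectrum}\label{S7}

It remains to prove Theorem~\ref{thmGap}. We start from a manifold whose $k$-form spectrum is bounded away from zero, and we perform infinitely many surgeries on it. Each surgery creates a harmonic form. To show that no small positive spectrum is created, we patch local primitives, in the spirit of McGowan \cite{McG}.

We say that $M$ has property $(P_l)$ if there is a constant $C$ such that for every smooth compactly supported $(l-1)$-form $\beta$, there is another such form $\alpha$ with $d\alpha=d\beta$ and $\|\alpha\|\le C\|d\beta\|$.

\begin{lem}\label{lemP}
Let $M$ be complete and oriented, with properties $(P_k)$ and $(P_{n-k})$. If the image of $H_c^k(M)\to H^k(M)$ is infinite dimensional, then $0$ is an isolated point of $\ess(k,\Delta,M)$.
\end{lem}

\begin{proof}
The Kodaira decomposition $L^2=\ker\Delta\oplus\overline{dC_c^\infty}\oplus\overline{\delta C_c^\infty}$ reduces $\Delta$. By $(P_k)$ and weak compactness, each $k$-form $\w$ in the second summand equals $d\alpha$ for some $\alpha\in L^2$ with $\|\alpha\|\le C\|\w\|$. If $\w$ is in the domain of $\Delta$, then $\|\w\|^2=(\alpha,\delta\w)\le C\|\w\|\|\delta\w\|$. So $\Delta\geq C^{-2}$ on the second summand. By $(P_{n-k})$ and the Hodge star, the same is true on the third.

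If a closed compactly supported $k$-form is orthogonal to $\ker\Delta$, then it lies in the second summand. It is then exact as a current, and its class in $H^k(M)$ vanishes. Hence $\ker\Delta$ is infinite dimensional.
\end{proof}

We will use two consequences of Hodge theory. First, on a compact manifold with boundary, every smooth exact form $\w$ has a smooth primitive of norm at most $C\|\w\|$. If all lengths are multiplied by $\rho$, then $C$ becomes $C\rho$.

Second, let $S$ be a closed Riemannian manifold. Let $P_S$ be its harmonic projection, and let $K_S$ be $\delta$ composed with its Green operator. On a product $S\times Q$ these operators act in the first variable, and
\begin{equation}\label{homotopy}
dK_S+K_Sd=1-P_S,\qquad dP_S=P_Sd .
\end{equation}
They preserve smoothness, commute with the isometries of $S$, and do not enlarge the projection of the support to $Q$.

\begin{proof}[Proof of Theorem~\ref{thmGap}, Cases (i), (ii)]
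Let $a=k-1\geq1$ and $b=n-k\geq2$. Since $M$ will be orientable, we may replace $k$ by $n-k$. We can thus assume that $a$ and $b$ are not both odd.

\smallskip
\emph{Step 1: The cross section.} We need a closed connected manifold $Y^b$ with $\Ric\geq0$, and a finite group $\Gamma$ acting isometrically on $Y$ and on the unit sphere $S^a$, with the following properties.
\begin{enumerate}[(a)]
\item The diagonal action is free, and $\Sigma=(Y\times S^a)/\Gamma$ is an orientable rational homology sphere.
\item $Y$ contains a Euclidean ball $B_{y_0}(3)$ whose $\Gamma$-translates are pairwise disjoint.
\end{enumerate}

In Case (i), let $Y$ be a convex hypersurface of revolution in $\R^{b+1}$ that is symmetric about its equator and flat on large discs around its poles. Let $\Gamma=\mathbb Z_2$ act on each of $Y$ and $S^a$ by the antipodal map if the dimension is even, and by reflection in the equator if it is odd. At least one of the two actions is free, and both reverse orientation. This gives (a), and (b) holds with $y_0$ a pole.

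In Case (ii), let $\Sigma$ be the Hantzsche-Wendt manifold. It is the quotient of $\R^3/\mathbb Z^3=T^2\times S^1$ by the group $\Gamma=\mathbb Z_2^2$ generated by
\[
(x,y,z)\mapsto(x+\tfrac12,-y,-z),\qquad(x,y,z)\mapsto(-x,y+\tfrac12,-z+\tfrac12).
\]
The action on $Y=T^2$ is faithful, so (b) holds once the flat metric of $Y$ is scaled up.

In both cases some $\gamma_o\in\Gamma$ reverses the orientation of $S^a$.

\smallskip
\emph{Step 2: The local model.} The following metric is of the type used in \cite{SY}. For $a=1$ it is the Riemannian Schwarzschild metric, which is glued in a similar way in \cite{An}. Let $\nu=2(b-1)/(a+1)$ and $\kappa=2/\nu$. Let $h(r)$ solve
\[
h''=\tfrac\nu2h^{-\nu-1},\qquad h(0)=1,\qquad h'(0)=0,
\]
so that $(h')^2=1-h^{-\nu}$, and put $\varphi=\kappa h'$. Then $h$ is even, $\varphi$ is odd and $\varphi'(0)=1$. Hence $dr^2+h^2g_{S^b}+\varphi^2g_{S^a}$ is a smooth metric on $\R^{a+1}\times S^b$.

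The function $-\varphi''/\varphi=\frac{\nu(\nu+1)}2h^{-\nu-2}$ is decreasing for $r>0$, so
\[
1-(\varphi')^2=\int_0^r\Big(-\frac{\varphi''}\varphi\Big)(\varphi^2)'\geq-\varphi\varphi''.
\]
Also $h'\varphi'/(h\varphi)=h''/h$. The eigenvalues of the Ricci tensor are therefore
\begin{align*}
\Ric_r&=-b\frac{h''}h-a\frac{\varphi''}\varphi=\frac\nu2\big(a(\nu+1)-b\big)h^{-\nu-2}\geq0,\\
\Ric_{S^b}&=-\frac{h''}h+(b-1)\frac{1-(h')^2}{h^2}-a\frac{h'\varphi'}{h\varphi}=0,\\
\Ric_{S^a}&=-\frac{\varphi''}\varphi+(a-1)\frac{1-(\varphi')^2}{\varphi^2}-b\frac{h'\varphi'}{h\varphi}\geq\Ric_r .
\end{align*}
All three vanish if $a=1$.

Multiply lengths by $\rho\le1/4$, and use $s=\rho h\geq\rho$ as a coordinate. The metric becomes
\begin{equation}\label{model}
\frac{ds^2}{U}+s^2g_{S^b}+\kappa^2\rho^2U\,g_{S^a},\qquad U=1-(\rho/s)^\nu .
\end{equation}
Fix a smooth function $0\le\chi\le1$ with $\chi=1$ for $s\le1$ and $\chi=0$ for $s\geq2$. Let $g_\rho$ be the metric \eqref{model} with $U$ replaced by $1-\chi(s)(\rho/s)^\nu$. For $s\geq2$ it is the product of a Euclidean metric with a sphere of radius $\kappa\rho$. For $1\le s\le2$ we have $U-1=O(\rho^\nu)$ in $C^2$. By the warped product formulas, the Ricci tensor there is $O(\rho^\nu)$, apart from the nonnegative term $(a-1)/(\kappa^2\rho^2U)$ along $S^a$. Thus $\Ric(g_\rho)\geq-C\rho^\nu$, and $|\Ric(g_\rho)|\le C\rho^\nu$ if $a=1$.

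\smallskip
\emph{Step 3: The manifold.} Choose disjoint intervals $[t_j-3,t_j+3+j]$, $j\geq1$, arranged in increasing order with gaps of length one. Choose a smooth function $\rho:\R\to(0,1/4]$ that is constant for $t\le t_1$ and equals a constant $\rho_j$ on the $j$-th interval. We let $\log\rho$ decrease by $1/j$ across the $j$-th gap, with first and second derivatives $O(1/j)$. Then $\rho_j\to0$. Let
\[
M_0=(\R\times Y\times S^a)/\Gamma,\qquad g_0=dt^2+g_Y+\kappa^2\rho(t)^2g_{S^a}.
\]
Let $D_j\subset\R\times Y$ be the Euclidean ball of radius $3$ about $(t_j,y_0)$, with radial coordinate $s_j$. The sets $D_j\times S^a$ embed disjointly in $M_0$. We obtain $M$ by replacing each of them with the region $\{s<3\}$ of $g_{\rho_j}$, on which we also write $s_j$ for $s$.

The manifold $M$ is complete and orientable. By Step 2 and the warped product formulas for $g_0$, its Ricci curvature is asymptotically nonnegative. In Case (ii) it tends to zero.

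Let $X$ be the complement of all the sets $\{s_j<2\rho_j\}$. It is a common subset of $M$ and $M_0$, and on it the two metrics are uniformly equivalent, because $1-2^{-\nu}\le U\le1$. Set
\[
A_j=\{s_j\le4\rho_j\}\subset M,\qquad A_j^0=\{s_j\le3\rho_j\}\subset M_0.
\]
These are copies of two fixed compact manifolds with boundary, with lengths multiplied by $\rho_j$.

\smallskip
\emph{Step 4: $M$ has $(P_l)$ for $2\le l\le n-2$.} Let $\w=d\beta$, with $\beta$ a smooth compactly supported $(l-1)$-form. Choose primitives $\beta_j$ of $\w$ on $A_j$ with $\|\beta_j\|\le C\rho_j\|\w\|_{A_j}$. Only finitely many of them are nonzero. Let $\chi_j(s_j)$ be a cut-off function that equals $1$ for $s_j\le3\rho_j$, is supported in $\{s_j<4\rho_j\}$, and satisfies $|d\chi_j|\le C/\rho_j$. Set
\[
\beta'=\beta-\sum\chi_j\beta_j,\qquad\w'=d\beta' .
\]
Then $\|\w'\|\le C\|\w\|$, and $\w'$ vanishes wherever $s_j\le3\rho_j$. So we may regard $\w'$ as a closed compactly supported form on $M_0$, or as a $\Gamma$-invariant form on $\R\times Y\times S^a$.

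On this product let $K=K_{S^a}+K_YP_{S^a}$. By \eqref{homotopy},
\[
dK+Kd=1-P_YP_{S^a}.
\]
The operator $K$ commutes with $\Gamma$, and it is bounded on $L^2(g_0)$. Indeed, components of different degree $i$ along $S^a$ are orthogonal, and their squared norms carry the weight $(\kappa\rho(t))^{a-2i}$. The operator $K_YP_{S^a}$ preserves $i$, the operator $K_{S^a}$ lowers it by one, and $\rho$ is bounded.

We have $P_YP_{S^a}\w'=h_0(t)+dt\wedge h_1(t)$, where $h_0(t)$ and $h_1(t)$ are harmonic forms on $\Sigma$ of degrees $l$ and $l-1$. Both vanish by (a). Hence $\alpha'=K\w'$ is a smooth compactly supported form on $M_0$ with
\[
d\alpha'=\w',\qquad\|\alpha'\|\le C\|\w\| .
\]

The form $\alpha'$ is closed on $A_j^0\cong D^{b+1}\times S^a$. We claim that it is exact there. This is clear unless $l-1=a$, in which case we must show that its integral over $S^a$ vanishes. The form $\alpha'-\beta'$ is closed on $X$. The preimage of $X$ in $\R\times Y\times S^a$ is the product of a connected set with $S^a$. So the lift of $\alpha'-\beta'$ has the same integral over all the fibers $S^a$. Invariance under $\gamma_o$ shows that this integral equals its negative, and so is zero. On the other hand, a fiber at $s_j=3\rho_j$ bounds a disc in $\{s_j\le3\rho_j\}\subset M$, where $\beta'$ is closed. The integral of $\beta'$ over this fiber therefore vanishes too, which proves the claim.

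Write $\alpha'=d\xi_j$ on $A_j^0$, with $\|\xi_j\|\le C\rho_j\|\alpha'\|_{A_j^0}$. Let $\chi_j'$ be a cut-off function that equals $1$ for $s_j\le5\rho_j/2$, is supported in $\{s_j<3\rho_j\}$, and satisfies $|d\chi_j'|\le C/\rho_j$. Then $\alpha''=\alpha'-\sum d(\chi_j'\xi_j)$ has compact support in the interior of $X$. It is thus a form on $M$, with $d\alpha''=\w'$ and $\|\alpha''\|\le C\|\w\|$. The form $\alpha=\alpha''+\sum\chi_j\beta_j$ is the primitive required by $(P_l)$.

\smallskip
\emph{Step 5: The spectrum.} Let $\varpi$ be the volume form of $S^a$, normalized to have integral one. The $k$-forms $\theta_j=d\chi_j\wedge\varpi$ on $M$ are closed and compactly supported.

Join $(t_j,y_0)$ to $(t_j,\gamma_oy_0)$ by a path in $\R\times Y$. We take it to be radial in the unit balls about its end points, and otherwise to avoid the unit balls about all the points $(t_i,\gamma y_0)$, $\gamma\in\Gamma$. Remove a piece of length $\rho_j$ from each end, and take the product with $S^a$. In $M$ the sphere $S^a$ shrinks to a point at $s_j=\rho_j$, so this product defines a $k$-cycle $C_j$.

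At the second end of the path, both the direction of $s_j$ and the sign of the lifted form $\varpi$ are reversed. The two ends therefore contribute equally to the integral of $\theta_j$. Thus $\int_{C_j}\theta_j=\pm2$, while $\int_{C_j}\theta_i=0$ for $i\neq j$. By Lemma~\ref{lemP}, $0$ is an isolated point of $\ess(k,\Delta,M)$.

Finally, by (b) there are nonzero functions $u$ on $Y$ for which $u\varpi$ is $\Gamma$-invariant. The Laplacian of $Y$ preserves the space of these functions, so we can take $u$ to be an eigenfunction, with eigenvalue $\mu$. On the product regions $[t_j+3,t_j+3+j]\times\Sigma$, the $k$-form $\cos(\xi t)\,dt\wedge u\varpi$ has eigenvalue $\mu+\xi^2$. Cutting it off in $t$ and applying the classical Weyl criterion, we get $[\mu,\infty)\subset\ess(k,\Delta,M)$.
\end{proof}

The last example does not collapse, and its analysis is simpler.

\begin{proof}[Proof of Theorem~\ref{thmGap}, Case (iii)]
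Give the disc $D^2$ a rotationally symmetric metric of nonnegative curvature with a product collar. As in \cite{Ch}, let $Z=(S^5\times D^2)/S^1$, where $S^1$ acts by the Hopf action on $S^5$ and by rotations on $D^2$. This is the Hopf disc bundle over $\mathbb{CP}^2$. By O'Neill's formula it has nonnegative sectional curvature. It has a product collar over a nonnegatively curved $5$-sphere $S$.

Choose smooth functions $h_j$ on $[0,\infty)$ with $h_j=1$ on $[0,j]$, with $0\le h_j''\le1/j$, and with $h_j'=1$ for large $r$. The surface $dr^2+h_j^2d\vartheta^2$ has curvature in $[-1/j,0]$. Outside a compact set it is the exterior of a Euclidean disc. Replace a sequence of disjoint discs in $\R^2$, tending to infinity, by these compact sets. We obtain a surface $Q$ with infinitely many boundary circles, whose curvature tends to zero.

Let $M^7$ be $Q\times S$ with a copy of $S^1\times Z$ attached to each boundary component. It is complete and orientable, and its sectional curvature is bounded and asymptotically nonnegative. The volumes of its unit balls are bounded below, and hence so is its injectivity radius.

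Let $l\in\{3,4\}$, and let $\w=d\beta$ with $\beta$ a smooth compactly supported $(l-1)$-form. We repeat the beginning of Step 4, taking as $A_j$ the $j$-th copy of $S^1\times Z$ together with a collar of length one. These sets are all isometric. This reduces $(P_l)$ to finding a controlled primitive for a closed form $\w'$ with compact support in the interior of $Q\times S$. The range of $P_S$ only contains forms of degree $0,1,2,5,6,7$. So $\w'=dK_S\w'$ by \eqref{homotopy}, and $K_S\w'$ is such a primitive. Thus $(P_3)$ and $(P_4)$ hold.

Let $\theta$ be a Thom form of $Z$, supported in its interior. In each copy of $S^1\times Z$, the closed $3$-form $d\vartheta\wedge\theta$ has nonzero integral over $S^1\times\mathbb{CP}^1$. These forms are therefore linearly independent in $H^3(M)$. By Lemma~\ref{lemP}, $0$ is an isolated point of $\ess(3,\Delta,M)$. As in Step 5, the cylinders $[0,j]\times S^1\times S$ contribute a half-line.
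\end{proof}

\end{document}
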